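\documentclass[a4paper]{amsart}

\usepackage[a4paper,width=150mm,top=25mm,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\title{The true size of $p$-adic Whittaker new vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\vol}{Vol}

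\begin{document}

\begin{abstract}
We determine, up to a factor of $2$, the supremum of the Whittaker new vector of every generic unitary representation of $GL_2$ over every non-archimedean local field. The answer is an explicit power of $q$, read off from the central character and the root numbers of twists. The factor $2$ is optimal. Residue characteristic $2$, non-dihedral supercuspidals and fields of positive characteristic are all included. The proof uses a method of stationary phase based on second differences in place of the $p$-adic logarithm.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Bessel function $K_{it}(y)$ has a peak near $y=t$, where two stationary points of its phase merge. This peak forces Maa\ss\ forms to be large near the cusp. At a finite place the role of the Bessel function is taken by the Whittaker new vector $W_\pi$ of a representation $\pi$ of $GL_2(F)$, normalised by $W_\pi(1)=1$. The height of its peak,
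\[
h(\pi)=\sup_{g\in GL_2(F)}\abs{W_\pi(g)},
\]
gives lower bounds for newforms in the level aspect \cite{Te14,Sa16}. The same functions enter upper bounds for sup-norms \cite{Sa17} and $L^4$-norms \cite{Fi26}, and they control the vanishing of newforms at cusps \cite{CS18}.

Let $q$ be the size of the residue field of $F$, and let $n$ and $m$ be the log-conductors of $\pi$ and of its central character $\omega_\pi$. Templier \cite{Te14} found the size of $h(\pi)$ for $m=n$. Saha \cite{Sa16} proved, in characteristic zero, that
\[
\max\bigl(1,q^{\frac12\fl{\frac{3m}2}-\frac n2}\bigr)\ll h(\pi)\ll q^{\frac12\fl{\frac n2}},
\]
and asked for the true size \cite[Question~1]{Sa16}. His conjecture that $h(\pi)\ll_\epsilon q^{n\epsilon}$ for $m\le\ce{n/2}$ turned out to be false, the first counterexamples being due to Hu and Saha (see \cite{As19}).

The best upper bounds known to us are those of Assing \cite{As19}, see also \cite{AsTh}. For $F=\Q_p$ with $p$ odd, \cite[Theorem~1.1]{As19} states that a supercuspidal $\pi$ satisfies
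\begin{equation}\label{eq:assing}
h(\pi)\le 2p^{\frac12+\frac n{12}},\qquad\text{and}\qquad h(\pi)\le 2\sqrt p\quad\text{if $n$ is odd}.
\end{equation}
For a unitary principal series $\chi_1\boxplus\chi_2$ with $a(\chi_1)\geq a(\chi_2)$, \cite[Theorem~1.2]{As19} gives the bound $2p^{\frac12\fl{n/2}-a(\chi_2)/3}$. Assing traces the exponent $n/12$ to a $p$-adic Airy function and shows that it is attained by $\chi\boxplus\chi$ and $\chi\mathrm{St}$. His method applies beyond $\Q_p$, but it uses the $p$-adic logarithm and needs odd residue characteristic.

In this paper we prove matching upper and lower bounds for each individual $\pi$, with optimal absolute constants and with no assumption on $F$.

\subsection{The main result}

Let $F$ be any non-archimedean local field, and let $\pi$ be an irreducible, admissible, unitary, infinite dimensional representation of $GL_2(F)$. Standard notation is collected in Section~\ref{se:notation}. We first define an integer $\kappa(\pi)\geq0$. For odd $n$ put
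\[
\kappa(\pi)=\max\bigl(0,\,m-\tfrac{n+1}2\bigr).
\]
For even $n$ put $n_0=\min(n/2,n-m)$. There is a unit $N\in\OO^\times$ with
\begin{equation}\label{eq:N}
\epsilon(\tfrac12,\eta\pi)=\eta(N)^{-1}\epsilon(\tfrac12,\pi)\qquad\text{for all }\eta\in\X_{\fl{n_0/2}}.
\end{equation}
If $m\le n/2$, there is also $T\in\OO$ with
\begin{equation}\label{eq:T}
\omega_\pi(1+x)=\psi(\varpi^{-n/2}Tx)\qquad\text{for all }x\in\p^{\ce{n/4}}\cap\p.
\end{equation}
(See Lemma~\ref{lm:NT}.) Allowing the value $\infty$, we set
\[
\delta=\max_{u\in\OO^\times}\val(u^2-N),\qquad \tau=\min\bigl(\tfrac12\val(T^2-4N),\,\val(4)\bigr),
\]
and
\begin{equation}\label{eq:kappa}
\kappa(\pi)=\begin{cases}
m-\frac n2+\min\bigl(\delta,\fl{\frac{n-m}3}\bigr)&\text{if }m>\frac n2,\\[2pt]
\min\bigl(\delta-\tau,\fl{\frac{n-4\tau}6}\bigr)&\text{if $m\le\frac n2$, $\tau<\delta$ and $\tau\le\frac n4$},\\[2pt]
0&\text{else.}
\end{cases}
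\end{equation}
We will see that this is an integer which does not depend on the choice of $N$ and $T$.

\begin{theorem}\label{th:main}
For every $F$ and every $\pi$ as above,
\[
q^{\kappa(\pi)/2}\le h(\pi)\le 2q^{\kappa(\pi)/2}.
\]
If $n$ is odd, then $h(\pi)=q^{\kappa(\pi)/2}$.
\end{theorem}

The constant $2$ cannot be lowered, even for supercuspidals of $GL_2(\Q_p)$ with a fixed odd $p$ (Remark~\ref{rem:two}). The next statement replaces \eqref{eq:assing}.

\begin{theorem}\label{th:uniform}
Let $F$ be arbitrary and suppose that $n\geq1$ and $m\le n/2$, as is the case for all supercuspidal $\pi$. Then
\[
h(\pi)\le\max(1,2q^{-1/6})\,q^{n/12},\qquad\text{and}\qquad h(\pi)=1\quad\text{if $n$ is odd}.
\]
If $q\geq4$ and $\kappa(\pi)=n/6$, then $h(\pi)=q^{n/12}$.
\end{theorem}

For odd $q$, a single root number decides whether the Airy peak occurs. (Square class conditions of this kind appear in the proofs of \cite{As19} as conditions for degenerate critical points.) For even $q$ there are new phenomena.

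\begin{cor}\label{co:cases}
Let $n$ be even.
\begin{enumerate}
\item Let $q$ be odd and let $\eta$ be the quadratic character in $\X_1'$. Then
\[
\kappa(\pi)=\max(0,m-\tfrac n2)+\begin{cases}\fl{n_0/3}&\text{if }\epsilon(\frac12,\eta\pi)=\epsilon(\frac12,\pi),\\0&\text{else.}\end{cases}
\]
\item Let $F=\Q_2$, $m=0$ and $n\geq12$. Then $\kappa(\pi)$ equals $\fl{(n-4)/6}$ if $N\equiv1\bmod 8$, it equals $1$ if $N\equiv5\bmod8$, and it equals $0$ if $N\equiv3\bmod4$.
\item Let $F$ have characteristic $2$. If $m\le n/4$, then $h(\pi)\le2$. On the other hand, for every even $n\geq4$ and every odd $j\geq1$ there is a $\pi$ with $m=n/2$ and $\kappa(\pi)=\min(j,\fl{n/6})$.
\end{enumerate}
\end{cor}

Thus in characteristic $2$ the new vectors with trivial central character are uniformly bounded, while for $m=n/2$ every growth rate $q^{(\theta+o(1))n}$ with $0\le\theta\le1/12$ occurs.

As in \cite{Sa16,As19}, we start from the local functional equation, which writes $W_\pi$ as a sum of quotients $\epsilon(\frac12,\mu\pi)/\epsilon(\frac12,\mu)$ over characters $\mu$. We do not evaluate these root numbers. We only compute their second differences in $\mu$. These are given by a rational function which has the same form for all representations, dihedral or not. We then show that second differences suffice for a sharp stationary phase estimate in every characteristic.

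\subsection{Notation and prerequisites}\label{se:notation}

We write $\OO$, $\p$, $\varpi$, $\val$ and $\Fq$ for the ring of integers, the maximal ideal, a uniformizer, the valuation and the residue field of $F$. We have $\abs\varpi=q^{-1}$, and we put $\zeta=(1-q^{-1})^{-1}$. The additive character $\psi$ is trivial on $\OO$ but not on $\p^{-1}$. It induces the character $\psi_0(x)=\psi(\varpi^{-1}x)$ of $\Fq$. The measures $dx$ and $d^\times x$ give volume $1$ to $\OO$ and $\OO^\times$ respectively. A \emph{disc} is a set $x+\p^j$. Its radius $q^{-j}$ is also its volume.

Log-conductors are denoted by $a(\cdot)$. Let $\X$ be the group of characters $\mu$ of $F^\times$ with $\mu(\varpi)=1$. The subsets with $a(\mu)\le k$ and $a(\mu)=k$ are $\X_k$ and $\X_k'$. For $k\geq1$ we have $\sharp\X_k=q^k/\zeta$. We say that $c\in\p^{-k}$ \emph{represents} $\eta\in\X_k$ \emph{at level} $k$ if
\[
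\eta(1+x)=\psi(cx)\qquad\text{for all }x\in\p^{\ce{k/2}}.
\]
This identifies $\X_k/\X_{\ce{k/2}}$ with $\p^{-k}/\p^{-\ce{k/2}}$.

If $\pi$ is not supercuspidal, it is a subquotient of some $\chi_1\boxplus\chi_2$, and we call $\chi_1$ and $\chi_2$ its \emph{constituents}. A supercuspidal representation is its own only constituent. We have $m>n/2$ exactly when there are two constituents with different conductors. In this case both are unitary and $\pi=\chi_1\boxplus\chi_2$.

We abbreviate $\epsilon(\sigma)=\epsilon(\frac12,\sigma,\psi)$, and we expand $\gamma$-factors in a left half plane as
\[
\gamma(s,\sigma,\psi)=\sum_{M\in\Z}\gamma_M(\sigma)q^{M(\frac12-s)}.
\]
If $L(s,\sigma)=1$, the only non-zero coefficient is $\gamma_{a(\sigma)}(\sigma)=\epsilon(\sigma)$. The $\gamma$-factor of $\pi$ is the product of those of its constituents. For a character $\chi$ we have
\begin{equation}\label{eq:tate}
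\gamma_j(\chi)=q^{-j/2}\int_{\abs x=q^j}\chi^{-1}(x)\psi(x)\,dx,
\end{equation}
which vanishes for $j>\max(1,a(\chi))$. As $\pi$ is generic and unitary, $\gamma(s,\mu\pi,\psi)$ is holomorphic for $\Re s\le\frac12$ and has modulus one on $\Re s=\frac12$. Hence $\abs{\gamma_M(\mu\pi)}\le1$ for $\mu\in\X$. For these standard facts see \cite{JL70,Sc02}.

Finally, the second difference of a function $\Phi$ with values in $S^1$ is
\[
\Delta\Phi(x;y,z)=\frac{\Phi(x+y+z)\Phi(x)}{\Phi(x+y)\Phi(x+z)}.
\]

\section{Calculating the root numbers of twists}

Let $\sigma$ be a character of $F^\times$ ($d=1$) or a supercuspidal representation of $GL_2(F)$ ($d=2$). Put
\[
R(\sigma)=q^{\max(1,a(\sigma)/d)},
\]
and call $\sigma$ \emph{wild} if $R(\sigma)>q$. We have $R(\eta\sigma)\le\max(R(\sigma),q^{a(\eta)})$, with equality if the two numbers on the right differ.

We recall the description of $\sigma$ from \cite[\S\S12, 15, 25]{BH06}, which is valid for every $F$. If $d=2$, there is a chain order $\mathfrak A\subset M_2(F)$, with radical $\mathfrak P$, period $e\in\{1,2\}$ and normaliser $\mathcal K$, such that $\sigma$ is compactly induced from an irreducible representation $\Xi$ of $\mathcal K$. The twist $\eta\sigma$ corresponds to $(\eta\circ\det)\Xi$. If $d=1$, take $\mathfrak A=\OO$, $e=1$, $\mathcal K=F^\times$ and $\Xi=\sigma$.

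Put $\norm g=q^{-i/e}$ for $g\in\mathfrak P^i\setminus\mathfrak P^{i+1}$. This is a submultiplicative norm with $\abs{\tr g}\le\norm g$ and $\abs{\det g}\le\norm g^d$. For $g\in\mathcal K$ we have $\norm{g^{-1}}=\norm g^{-1}$ and $\abs{\det g}=\norm g^d$. The annihilator of $\mathfrak P^i$ under $\psi(\tr gy)$ is $\mathfrak P^{1-e-i}$. With $R=R(\sigma)$, the representation $\Xi$ is trivial on $\{1+y:\norm y<q/R\}$. For wild $\sigma$ the root number is a Gau\ss\ sum \cite[23.6, 25.2]{BH06}:
\begin{equation}\label{eq:gauss}
\epsilon(\sigma)\,\mathrm{Id}=C_0\int_{g\in\mathcal K,\ \norm g=R}\Xi(g)^{-1}\psi(\tr g)\,dg.
\end{equation}
Here $dg$ is additive Haar measure, and $C_0>0$ depends only on $\mathfrak A$ and $R$. (The additive character in \cite{BH06} has level one, and we have rescaled accordingly.)

For wild $\sigma$ the group $\{1+y:\norm y^2<q/R\}$ acts through an abelian quotient, whose characters are $1+y\mapsto\psi(\tr\beta y)$ with $\norm\beta\le R$. We call $\beta$ a \emph{parameter} of $\sigma$ if this character occurs in $\Xi$. If $\sigma$ is not wild, its parameter is $0$ by definition. A representation with two constituents is called wild if both are, and its parameters are the matrices $\mathrm{diag}(\beta_1,\beta_2)$ formed from theirs.

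\begin{lemma}\label{lm:shift}
Let $\beta$ be a parameter of $\sigma$ and let $c$ represent $\eta$ at level $k$. If $\eta\sigma$ is wild and $R(\eta\sigma)\geq\max(R(\sigma),q^k)$, then $\beta+c$ is a parameter of $\eta\sigma$.
\end{lemma}

\begin{proof}
If $\norm y^2<q^{1-k}$, then $\tr y\in\p^{\ce{k/2}}$ and $\det(1+y)\in1+\tr y+\p^k$. Therefore
\begin{equation}\label{eq:etadet}
\eta(\det(1+y))=\psi(c\tr y)\qquad\text{for }\norm y^2<q^{1-k}.
\end{equation}
This applies in particular when $\norm y^2<q/R(\eta\sigma)$.
\end{proof}

The case $c=0$ of the next lemma is the familiar twisting formula going back to Deligne, see \cite{De73,DH81} and \cite[\S\S23, 25]{BH06}. We need twists of up to twice that depth.

\begin{lemma}\label{lm:twist}
Let $\sigma$ be wild with parameter $\beta$, and put $R=R(\sigma)$. Then $\beta\in\mathcal K$ and $\norm\beta=R$. Let $k\geq1$ satisfy $q^k<R$. There is a locally constant function $\Theta_\sigma\colon\p^{-k}\to S^1$ with $\Theta_\sigma(0)=1$ such that
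\[
\frac{\epsilon(\sigma)}{\epsilon(\eta\sigma)}=\Theta_\sigma(c)\,\eta(\det(\beta+c))
\]
whenever $c$ represents $\eta$ at level $k$. For $x,y,z\in\p^{-k}$ with $\abs{yz}^2<qR^3$ we have
\[
\Delta\Theta_\sigma(x;y,z)=\psi\Bigl(-yz\tr\frac{\beta}{(\beta+x+y)(\beta+x+z)}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $U\ne0$ be the eigenspace in $\Xi$ of the character attached to $\beta$, and let $w\in U$. Apply \eqref{eq:gauss} to $w$, replace $g$ by $(1+y)g$, and average over $\norm y^2<q/R$. This restricts the integral to $\norm{g-\beta}^2\le qR$. Since $\epsilon(\sigma)\neq0$ and $qR<R^2$, we get $\beta\in\mathcal K$ and $\norm\beta=R$. Writing $g=\beta(1+y)$ now gives
\begin{equation}\label{eq:gauss2}
\epsilon(\sigma)w=C_1\psi(\tr\beta)\,\mathcal G\,\Xi(\beta)^{-1}w,\qquad \mathcal G=\int_{\norm y^2\le q/R}\Xi(1+y)^{-1}\psi(\tr\beta y)\,dy,
\end{equation}
where $C_1$ depends only on $\mathfrak A$ and $R$.

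Replace $(\sigma,\beta)$ by $(\eta\sigma,\beta+c)$. As $q/R<q^{1-k}$, \eqref{eq:etadet} shows that neither $U$ nor $\mathcal G$ changes. The element $1+c\beta^{-1}\in\mathcal K$ commutes with $\beta$, so $w'=\Xi(1+c\beta^{-1})^{-1}w$ lies in $U$. Using \eqref{eq:gauss2} twice we find
\begin{align*}
\epsilon(\eta\sigma)w&=C_1\psi(\tr(\beta+c))\,\eta(\det(\beta+c))^{-1}\,\mathcal G\,\Xi(\beta)^{-1}w'\\
&=\psi(dc)\,\eta(\det(\beta+c))^{-1}\epsilon(\sigma)w'.
\end{align*}
Every $c\in\p^{-k}$ represents some $\eta$. Hence $\psi(-dc)\Xi(1+c\beta^{-1})$ acts on $U$ by a scalar $\Theta_\sigma(c)$, and the first formula holds. The scalar has modulus one because $1+c\beta^{-1}$ lies in a compact group. Finally, $\Delta\Theta_\sigma(x;y,z)$ is the scalar by which
\[
\frac{(\beta+x+y+z)(\beta+x)}{(\beta+x+y)(\beta+x+z)}=1-\frac{yz}{(\beta+x+y)(\beta+x+z)}
\]
acts on $U$. The last fraction has squared norm $\abs{yz}^2R^{-4}<q/R$, so the second formula follows from the definition of $U$.
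\end{proof}

\begin{lemma}\label{lm:NT}
Let $n$ be even, $n_0\geq2$, and let $\beta$ be a parameter of $\pi$. Then $N=\varpi^n\det\beta$ satisfies \eqref{eq:N}. If $m\le n/2$, then $T=\varpi^{n/2}\tr\beta$ satisfies \eqref{eq:T}.
\end{lemma}

\begin{proof}
For \eqref{eq:N} apply Lemma~\ref{lm:twist} to each constituent, with $k=n_0-1$ and $c=0$. For \eqref{eq:T} restrict the character attached to $\beta$ to scalars.
\end{proof}

If $n_0\le1$, the conditions on $N$ and $T$ are empty. In general they determine $N$ and $T$ modulo $\p^{\fl{n_0/2}}$.

\section{The shape of Whittaker new vectors}

This section puts known formulas from \cite{Sa16,As19} into the form we need. Assume $n\geq1$. Let $K_0(n)$ be the group of $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in GL_2(\OO)$ with $c\in\p^n$. As in those papers, $W_\pi$ is the vector in the $\psi$-Whittaker model on which $K_0(n)$ acts by $\omega_\pi(a)$, and $W_\pi^*$ is the one on which it acts by $\omega_\pi(d)$. Both take the value $1$ at the identity. By \cite[Lemma~2.5]{Sa16}, the function $W_\pi^*(\mathrm{diag}(y,1))$ depends only on $\abs y$ and is bounded by $1$. It is the characteristic function of $\OO^\times$ if $L(s,\pi)=1$. Put
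\[
V_l(y)=\omega_\pi(y)^{-1}W^*_\pi\begin{pmatrix}0&y\\-1&\varpi^{-l}\end{pmatrix},\qquad h_l=\sup_{y\in F^\times}\abs{V_l(y)}.
\]

\begin{lemma}\label{lm:reduce}
The number $h(\pi)$ is the maximum of $1$ and the $h_l$ with $1\le l\le n/2$.
\end{lemma}

\begin{proof}
Uniqueness of the new vector gives $W_\pi(g)=\omega_\pi(\det g)\overline{W_\pi^*(\mathrm{diag}(-1,1)g)}$. The double cosets of the upper triangular group and $K_0(n)$ are indexed by $0\le l\le n$, and $h_l$ is the supremum of both $\abs{W_\pi}$ and $\abs{W_\pi^*}$ on the $l$-th one. Clearly $h_n=1$. Right translation by $\left(\begin{smallmatrix}0&1\\\varpi^n&0\end{smallmatrix}\right)$ exchanges the cosets $l$ and $n-l$. It maps $W_\pi$ to $W_\pi^*$ up to a constant of modulus one \cite[\S2]{Sa16}. Hence $h_l=h_{n-l}$.
\end{proof}

For $l\geq1$ let $G_l(\mu)=\int_{\OO^\times}\psi(-\varpi^{-l}y)\mu(y)\,d^\times y$. This vanishes for $\mu\notin\X_l$, and if $l\geq2$ it vanishes for $\mu\notin\X_l'$. Moreover,
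\begin{equation}\label{eq:G}
G_l(\mu)=\frac{\zeta q^{-l/2}}{\epsilon(\mu)}\quad(\mu\in\X_l'),\qquad\sum_{\mu\in\X_l}G_l(\mu)\mu(v)=\psi(-\varpi^{-l}v^{-1})\quad(v\in\OO^\times).
\end{equation}
The local functional equation \cite{JL70}, applied to a unipotent translate of $W_\pi^*$, reads
\begin{equation}\label{eq:fe}
\int_{F^\times}V_l(y)\mu^{-1}(y)\abs y^{\frac12-s}d^\times y=\gamma(s,\mu\pi,\psi)\int_{F^\times}\psi(-\varpi^{-l}y)W_\pi^*(\mathrm{diag}(y,1))\mu(y)\abs y^{s-\frac12}d^\times y.
\end{equation}
If $L(s,\pi)=1$, we obtain the following form of Saha's basic identity:
\begin{equation}\label{eq:basic}
V_l(\varpi^{-M}v)=\sum_{\mu\in\X_l}G_l(\mu)\gamma_M(\mu\pi)\mu(v)\qquad(M\in\Z,\ v\in\OO^\times).
\end{equation}

\begin{lemma}\label{lm:psint}
Let $\pi=\chi_1\boxplus\chi_2$ with $a_1=a(\chi_1)>a_2=a(\chi_2)$, and let $1\le l\le n/2$. If $a_2=0$, then $h_l=q^{l/2}$. If $a_2\geq1$, then
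\[
h_l=\sup_{\lambda\in F^\times}\abs\lambda^{1/2}\abs{I(\lambda)},\qquad I(\lambda)=\int_{\OO^\times}\chi_1(1-\varpi^{a_1-l}x)\chi_2^{-1}(x)\psi(\lambda x)\,dx.
\]
\end{lemma}

\begin{proof}
Note that $l<a_1$, so $a(\mu\chi_1)=a_1$ for $\mu\in\X_l$.

If $a_2=0$, then $W_\pi^*(\mathrm{diag}(y,1))$ equals $\chi_2(y)\abs y^{1/2}$ on $\OO$ and vanishes elsewhere. By \eqref{eq:tate}, the integral on the right of \eqref{eq:fe} is $\zeta\chi_2(\varpi)^lq^{-ls}\gamma(s,\mu\chi_2,\psi)^{-1}$ for $\mu\in\X_l$, and zero otherwise. Thus $V_l$ is supported on $\abs y=q^{n+l}$, and
\[
\abs{V_l(\varpi^{-n-l}v)}=\zeta q^{-l/2}\Bigl|\sum_{\mu\in\X_l}\epsilon(\mu\chi_1)\mu(v)\Bigr|.
\]
Lemma~\ref{lm:twist} with $k=n-1$ and $c=0$ gives $\epsilon(\mu\chi_1)=\mu(b_1)^{-1}\epsilon(\chi_1)$, where $b_1$ is a parameter of $\chi_1$. So the maximum is $q^{l/2}$.

If $a_2\geq1$, insert $\gamma_{a_1+j}(\mu\pi)=\gamma_{a_1}(\mu\chi_1)\gamma_j(\mu\chi_2)$ and \eqref{eq:tate} into \eqref{eq:basic}. By \eqref{eq:G},
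\[
\abs{V_l(\varpi^{-a_1-j}v)}=q^{\frac{a_1+j}2}\Bigl|\int_{(\OO^\times)^2}\chi_1^{-1}(x_1)\chi_2^{-1}(x_2)\psi\Bigl(\frac{x_1}{\varpi^{a_1}}+\frac{x_2}{\varpi^{j}}-\frac{x_1x_2}{v\varpi^{l}}\Bigr)dx_1dx_2\Bigr|.
\]
The $x_1$-integral is a Gau\ss\ sum. After putting $x_2=vx$ we are left with $q^{j/2}\abs{I(\varpi^{-j}v)}$.
\end{proof}

\section{Estimation of oscillatory integrals}

We begin with sums over the residue field. Multiplicative characters are extended by zero.

\begin{lemma}\label{lm:weil}
Let $A,C\in\Fq$ and let $\Phi\colon\Fq\to S^1$ satisfy
\[
\Phi(y+z)=\Phi(y)\Phi(z)\psi_0\bigl(yz(A+C(y+z))\bigr).
\]
\begin{enumerate}
\item If $C\neq0$, then $\abs{\sum_x\Phi(x)}\le2\sqrt q$.
\item Let $C=0$, $A\neq0$, and let $\chi\neq1$ be a character of $\Fq^\times$. Put $S(\lambda)=\sum_x\chi(x)\Phi(x)\psi_0(\lambda x)$. Then $\sqrt q\le\max_\lambda\abs{S(\lambda)}\le2\sqrt q$.
\end{enumerate}
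\end{lemma}

\begin{proof}
In characteristic $2$ or $3$ the phase of $\Phi$ need not be a polynomial, so we use the characters of Hayes \cite{Ha65}. On the group $1+X\Fq[X]$ modulo $X^4$ define
\[
\Lambda\bigl((1+yX)(1+aX^2+bX^3)\bigr)=\Phi(y)\psi_0(-Aa+Cb).
\]
This is a character, because
\[
(1+yX)(1+zX)\equiv(1+(y+z)X)(1+yzX^2-yz(y+z)X^3).
\]
To a monic polynomial $P$ attach the number $\Lambda(X^{\deg P}P(1/X))$, multiplied by $\chi(P(0))$ in case (2). This defines a non-trivial Hecke character of $\Fq(X)$ of finite order. Its sum over the monic polynomials of any fixed degree $\geq3$ vanishes. So its $L$-series is a polynomial of degree at most $2$, whose inverse roots have modulus at most $\sqrt q$ by Weil's theorem \cite{We48}. The linear coefficient is $\sum_x\Phi(x)$ or $S(0)$ respectively. As $\psi_0(\lambda x)$ can be absorbed in $\Phi$, both upper bounds follow.

For the lower bound put $K(c)=\sum_{t\neq0}\chi(1+t^{-1})\psi_0(ct)$. Opening the square gives
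\[
\abs{S(\lambda)}^2=q-1+\sum_{y\neq0}\psi_0(\lambda y)\Phi(y)K(Ay^2).
\]
Suppose that $\abs{S(\lambda)}^2<q$ for all $\lambda$. The numbers $q-\abs{S(\lambda)}^2$ are then positive with sum $q$, and Fourier inversion yields
\begin{equation}\label{eq:Ksmall}
\abs{K(Ay^2)}<1\qquad\text{for all }y\neq0.
\end{equation}
By Parseval's identity, $\sum_{c\neq0}\abs{K(c)}^2=q^2-2q-1$. If $q$ is even, then $q\geq4$ and this contradicts \eqref{eq:Ksmall}. Let $q$ be odd, let $\eta$ be the quadratic character, and let $g$ be its Gau\ss\ sum. Then
\[
\sum_{y\neq0}K(Ay^2)=1+\eta(A)g\sum_x\chi(1+x)\eta(x).
\]
For $\chi\neq\eta$ the right hand side has modulus at least $q-1$, which contradicts \eqref{eq:Ksmall}.

For $\chi=\eta$ and $c\ne0$, counting the solutions of $x+x^{-1}=4t+2$ shows that $\psi_0(2c)K(4c)=\sum_{x\neq0}\psi_0(c(x+x^{-1}))$. Hence, with $x=ty$,
\[
\sum_c\eta(c)\abs{K(c)}^2=g\sum_{x,y\neq0}\eta\Bigl(x+\frac1x+y+\frac1y\Bigr)=g\sum_{t,y\neq0}\eta(1+t)\eta(y)\eta\Bigl(1+\frac1{ty^2}\Bigr).
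\]
This classical double sum (compare \cite{GS86}) vanishes for $q\equiv3\bmod4$, as one sees from $y\mapsto-y$. For $q\equiv1\bmod4$ it equals
\[
\sum_{\rho^2=\eta}\Bigl(\sum_t\eta(1+t)\overline\rho(t)\Bigr)\Bigl(\sum_{w\neq0}\rho(w)\eta(1+w^{-1})\Bigr),
\]
which has modulus at most $2q$. Since $q^2-2q-1-2q^{3/2}\geq q-1$ for $q\geq9$, we get $\sum_{y\neq0}\abs{K(Ay^2)}^2\geq q-1$ for all odd $q\neq5$. This again contradicts \eqref{eq:Ksmall}. If $q=5$, one of the $S(\lambda)$ is $\sum_x\eta(x)\psi_0(Ax^2/2)$, and its modulus is at least $4\sin(\pi/5)>\sqrt5$.
\end{proof}

The next sum is a hypergeometric sum of rank two, compare \cite[Chapter~8]{Ka90}.

\begin{lemma}\label{lm:deligne}
Let $E$ be $\Fq\times\Fq$ or $\mathbb F_{q^2}$, let $\xi\neq1$ be a character of $E^\times$, and let $t\in\Fq^\times$. Then
\[
\Bigl|\sum_{z\in E^\times}\xi(z)\psi_0(\tr z-t\Nr z)\Bigr|\le2q.
\]
\end{lemma}

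\begin{proof}
The summand is the trace function of a rank one sheaf of weight zero on a two dimensional torus. Over $\overline{\mathbb F}_q$ it becomes
$\mathcal L_{\xi_1}(z_1)\otimes\mathcal L_{\xi_2}(z_2)\otimes\mathcal L_{\psi_0}(z_1(1-tz_2)+z_2)$ on $\mathbb G_m^2$, where we may assume $\xi_1\neq1$. Its direct image with compact supports on the $z_2$-line is concentrated in degree one and vanishes at $z_2=1/t$. On $\mathbb A^1\setminus\{0,1/t\}$ it is $\mathcal L_{\xi_1^{-1}}(1-tz_2)\otimes\mathcal L_{\xi_2}(z_2)\otimes\mathcal L_{\psi_0}(z_2)$. This sheaf is tame at $0$ and $1/t$ and has Swan conductor one at $\infty$. So it has only an $H^1_c$, and this has dimension two. The cohomology of the original sheaf is therefore two dimensional and lies in degree two. Its Frobenius eigenvalues have modulus at most $q$ by \cite[3.3.1]{De80}.
\end{proof}

We turn to integrals over a disc $D\subset F$ of radius $\rho_D$. In the next two lemmata $\Phi\colon D\to S^1$ is locally constant, and the variables range over $x\in D$ and $\abs y,\abs z\le\rho_D$. For a different treatment of stationary phase over arbitrary local fields, in which small characteristic also changes the exponents, see Sawin \cite{Saw22}.

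\begin{lemma}\label{lm:morse}
Let $A\in F^\times$. Suppose that, whenever $\abs{yzA}=q$, we have $\Delta\Phi(x;y,z)=\psi(yzB)$ for some $B=B(x,y,z)$ with $\abs{B-A}<\abs A$. Then $\abs{\int_D\Phi}\le\abs A^{-1/2}$.
\end{lemma}

\begin{proof}
We have $\abs{\int_D\Phi}^2=\int_{\abs y\le\rho_D}J(y)\,dy$ with $J(y)=\int_D\Phi(x+y)\overline{\Phi(x)}\,dx$. If $\abs{yA}\rho_D>1$, there is $z$ with $\abs z\le\rho_D$, $\abs{yzA}=q$ and $\psi(yzA)\neq1$. Translating $x$ by $z$ multiplies $J(y)$ by $\psi(yzA)$, so $J(y)=0$. The other $y$ have measure at most $(\abs A\rho_D)^{-1}$, and $\abs{J(y)}\le\rho_D$.
\end{proof}

\begin{lemma}\label{lm:fold}
Let $C\in F$ with $\abs C=q^w$. Let $B(x,y,z)$ be a function such that $B-C(2x+y+z)$ has Lipschitz constant less than $\abs C$ for the maximum norm. Suppose that
\[
\Delta\Phi(x;y,z)=\psi(yzB(x,y,z))\qquad\text{whenever }\abs{yz}^3\abs C^2\le q^2.
\]
Put $H(x)=B(x,0,0)$. The \emph{cell} of $x$ is the largest disc in $D$ around $x$ whose radius $\rho$ satisfies $\abs C\rho^3\le1$ and $\abs{H(x)}\rho^2\le1$. Call $x$ \emph{stationary} if $\Phi$ is constant on its cell.

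If $\int_D\Phi\neq0$, then there is a stationary point $x_0$ with
\[
\Bigl|\int_D\Phi\Bigr|\le2\max\bigl(\abs{H(x_0)},q^{\ce{2w/3}}\bigr)^{-1/2}.
\]
If $3\mid w$, we also have $\abs{\int_D\Phi}\le\max(1,2q^{-1/2})q^{-w/3}$.
\end{lemma}

\begin{proof}
For $x$ in a cell of radius $\rho$ and $\abs y,\abs z\le\rho$ we have $\abs{B(x,y,z)}\le\rho^{-2}$. It follows that the cells partition $D$, and that on each cell $\Phi$ is a constant multiple of an additive character. Thus only stationary cells contribute to the integral.

Choose a stationary point $x_0$ whose cell has minimal radius $\rho$. We may assume $x_0=0$ and $\Phi(0)=1$. Put $P(y)=B(0,y,0)$, so that $P(0)=H(0)$ and $\abs{P(y)-P(y')}=\abs C\abs{y-y'}$. We claim that $y$ is not stationary if
\begin{equation}\label{eq:exclude}
\abs{P(y)}>\abs C\rho,\qquad\abs{yP(y)}\rho>1\qquad\text{and}\qquad\abs{P(y)}^3\geq q\abs C^2.
\end{equation}
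Indeed, the second inequality provides $z$ with $\abs z\le\rho$, $\abs{yzP(y)}=q$ and $\psi(yzP(y))\neq1$. By the third, the hypothesis applies to $\Delta\Phi(0;y,z)$. By the first, its value is $\psi(yzP(y))$. If $y$ were stationary, the value would be $1$ by the minimality of $\rho$. This proves the claim. Write $\abs{H(0)}=q^a$, where $a=-\infty$ is allowed.

\textbf{Case I: $3a\geq2w+2$.} Here $\rho=\min(\rho_D,q^{-\ce{a/2}})<q^{a-w}$. Put
\[
D_0=\{y\in D:\abs y<q^{a-w}\},\qquad D_1=\{y\in D:\abs{P(y)}<q^a\}.
\]
Suppose that $y\in D$ lies in neither set. Then $\rho=q^{-\ce{a/2}}$ and $\abs{yP(y)}\rho\geq q^{(3a-2w-1)/2}>1$. So \eqref{eq:exclude} holds, and all stationary points lie in $D_0\cup D_1$.

If $y_1\in D_1$, then $\abs{y_1}=q^{a-w}$ and $D_1=\{y:\abs{y-y_1}<q^{a-w}\}$. Moreover $\abs{H(y_1)-P(y_1)-Cy_1}<q^a$, whence $\abs{H(y_1)}=q^a$. Thus on each of the two discs $B$ differs by less than $q^a$ from a constant of absolute value $q^a$. In particular both discs are unions of cells. Lemma~\ref{lm:morse} applies to them, because $\abs{yz}=q^{1-a}$ implies $\abs{yz}^3\abs C^2\le q$. We get $\abs{\int_D\Phi}\le2q^{-a/2}$. This proves both assertions, since $a\geq\ce{2w/3}$, and $a\geq 2w/3+1$ if $3\mid w$.

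\textbf{Case II: $3a\le2w+1$.} Now $a\le\ce{2w/3}$. The lemma is invariant under rescaling the variable, which changes $w$ by multiples of $3$. So we may assume $w=0$, $1$ or $2$. It suffices to bound the integral by $1$, $2q^{-1/2}$ or $q^{-1}$ respectively. This is trivial if $\rho_D\le q^{-\ce{w/3}}$. Otherwise $\OO\subset D$ and $\rho=q^{-\ce{w/3}}$.

If $w=0$, then $a\le0$ and \eqref{eq:exclude} holds for $y\notin\OO$. If $w=2$, then $a\le1$ and \eqref{eq:exclude} holds for $y\notin\p$. In both cases only one cell contributes, and the bound follows.

If $w=1$, then $a\le1$ and \eqref{eq:exclude} holds for $y\notin\OO$. So we may integrate over $\OO$. There we have
\[
\Phi(y+z)=\Phi(y)\Phi(z)\psi\bigl(yz(H(0)+C(y+z))\bigr),
\]
and $\Phi=1$ on $\p$. Hence $\Phi$ descends to $\Fq$, and Lemma~\ref{lm:weil}(1) completes the proof.
\end{proof}

Most of our lower bounds will come from the following observation.

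\begin{lemma}\label{lm:lower}
Let $\Phi$ be an integrable function on a locally compact abelian group, and let $\Gamma'\subset\Gamma$ be compact open subgroups. Suppose that $\Phi$ is continuous and of modulus one on $\Gamma$, and that $\Delta\Phi(0;y,z)=1$ for $y\in\Gamma$ and $z\in\Gamma'$. Then $\sup\abs{\widehat\Phi}\geq(\vol\Gamma\cdot\vol\Gamma')^{1/2}$.
\end{lemma}

\begin{proof}
The Fourier transform of $\Phi\cdot 1_\Gamma$ is an average of translates of $\widehat\Phi$. It has squared $L^2$-norm $\vol\Gamma$. It is supported on one coset of the annihilator of $\Gamma'$, which has volume $1/\vol\Gamma'$.
\end{proof}

\section{The size of Whittaker new vectors}

If $n=0$, then $\kappa(\pi)=0$ and $W_\pi(\mathrm{diag}(\varpi^j,1))=q^{-j/2}\sum_{i=0}^j\alpha_1^i\alpha_2^{j-i}$, where $\abs{\alpha_1\alpha_2}=1$ and $\abs{\alpha_1},\abs{\alpha_2}<\sqrt q$. Pairing $i$ with $j-i$ bounds this by $\sum_{i=0}^jq^{-i}<2$. If $n=1$, then $\kappa(\pi)=0$ and $h(\pi)=1$ by Lemma~\ref{lm:reduce}. From now on let $n\geq2$ and $1\le l\le n/2$.

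\subsection{Principal series with unequal conductors}

\begin{lemma}\label{lm:unbalanced}
Theorem~\ref{th:main} holds if $m>n/2$.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lm:psint}, so $a_1=m$ and $a_2=n-m$. That lemma settles the case $a_2=0$. Let $a_2\geq1$ and let $b_i$ be a parameter of $\chi_i$. Put
\[
t=\varpi^{a_1-l},\qquad\Phi_1(x)=\chi_1(1-tx)\psi(\lambda x),\qquad\Phi=\chi_2^{-1}\Phi_1.
\]
We have $\abs{b_1t^2}\le q^{a_2}$, with equality exactly when $l=n/2$. If $x,y,z\in\OO$ and $\val(yz)\geq(a_2-1)/2$, then $\val(t^2yz)\geq a_1/2$ and so
\[
\Delta\Phi_1(x;y,z)=\psi\Bigl(\frac{-b_1t^2yz}{(1-t(x+y))(1-t(x+z))}\Bigr).
\]
In particular
\begin{equation}\label{eq:Phi1}
\Phi_1(x+z)=\Phi_1(x)\Phi_1(z)\psi(-b_1t^2xz)\qquad(x\in\OO,\ z\in\p^{a_2-1}).
\end{equation}

If $l\le a_2$, translation by $\p^{a_2}$ shows that $I(\lambda)=0$ unless $\abs\lambda\le q^{a_2}$. If $l>a_2$, translation by $z\in\p^{l-1}$ multiplies $\Phi$ by $\psi((\lambda-b_1t)z)$, so $I(\lambda)=0$ unless $\abs\lambda=q^l$. With $I^*=\sup_{\lambda\in F}\abs{I(\lambda)}$ we thus have $h_l\le q^{\max(l,a_2)/2}I^*$, with equality for $l>a_2$. By Lemma~\ref{lm:reduce} it is enough to prove
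\begin{equation}\label{eq:Istar}
I^*=q^{-a_2/2}\quad\text{if }l<\tfrac n2,\qquad q^{-\nu/2}\le I^*\le2q^{-\nu/2}\quad\text{if }l=\tfrac n2,
\end{equation}
where $\nu=a_2-\min(\delta,\fl{a_2/3})$. Note that $\nu$ depends only on $N$ modulo $\p^{\fl{a_2/2}}$.

\textbf{Case I: $a_2=1$.} By \eqref{eq:Phi1}, $\Phi_1$ restricts to a character of $\p$, and $I(\lambda)=0$ unless this character is trivial. It is trivial for $\lambda$ in exactly one coset of $\p^{-1}$, and then $qI(\lambda)$ is a sum over $\Fq$. For $l<n/2$ these sums are the Gau\ss\ sums of $\chi_2^{-1}$. For $l=n/2$ they are the sums in Lemma~\ref{lm:weil}(2). This gives \eqref{eq:Istar}.

\textbf{Case II: $a_2\geq2$.} For $x\in\OO^\times$ and $y,z\in\p$ with $\val(yz)>(a_2-1)/2$ we have $\Delta\Phi(x;y,z)=\psi(yzB)$, where
\[
B=\frac{b_2}{(x+y)(x+z)}-\frac{b_1t^2}{(1-t(x+y))(1-t(x+z))}.
\]
Put $H(x)=B(x,0,0)$. On each disc $x_1+\p\subset\OO^\times$ the hypotheses of Lemma~\ref{lm:fold} hold with $C=-b_2/x_1^3$ and $w=a_2$. If $\abs{H(x_1)}=q^{a_2}$, those of Lemma~\ref{lm:morse} hold with $A=H(x_1)$.

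By \eqref{eq:Phi1} there is $\lambda'$ with $\Phi_1(z)=\psi(\lambda'z)$ on $\p^{a_2-1}$. Translation by $\p^{a_2-1}$ shows that $x_1+\p$ contributes to $I(\lambda)$ only if
\[
b_1t^2x_1^2-\lambda'x_1+b_2\in\p^{1-a_2}.
\]
This is an equation of degree at most two over $\Fq$.

If $l<n/2$, it has at most one solution, and $\abs H=q^{a_2}$ everywhere. So $I^*\le q^{-a_2/2}$. In this case put $\nu=a_2$.

If $l=n/2$, a solution $x_1$ is a double root exactly when $\abs{H(x_1)}<q^{a_2}$. Furthermore,
\[
H(x)=\frac{b_2}{(1-tx)^2}\Bigl((x^{-1}-t)^2-\frac{b_1t^2}{b_2}\Bigr).
\]
Here $x^{-1}-t$ runs through $\OO^\times$, and $b_1t^2/b_2$ is $N=\varpi^nb_1b_2$ times the square of a unit. Therefore
\[
\min_{x\in\OO^\times}\max\bigl(\abs{H(x)},q^{\ce{2a_2/3}}\bigr)=q^\nu.
\]
We apply Lemma~\ref{lm:morse} to at most two discs, or Lemma~\ref{lm:fold} to a single one. This gives $I^*\le2q^{-\nu/2}$.

In both cases pick $x$ with $\abs{H(x)}\le q^\nu$. As $\nu\geq2$ and $\nu+\fl{\nu/2}\geq a_2$, we have $\Delta\Phi(x;y,z)=1$ for $y\in\p^{\fl{\nu/2}}$ and $z\in\p^{\ce{\nu/2}}$. Lemma~\ref{lm:lower} yields $I^*\geq q^{-\nu/2}$.
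\end{proof}

\subsection{Supercuspidals, twists of Steinberg and the remaining principal series}

Now let $m\le n/2$. Then $L(s,\pi)=1$, and every constituent $\sigma$ of $\pi$ has $R(\sigma)=q^{n/2}$.

\begin{lemma}\label{lm:l1}
We have $h_1\le1$ if $n\geq3$, and $h_1\le2$ if $n=2$.
\end{lemma}

\begin{proof}
If $n\geq3$, then $\pi$ is wild. Let $\beta$ be a parameter. Lemma~\ref{lm:twist} with $k=1$ and $c=0$ gives $\epsilon(\mu\pi)=\mu(\det\beta)^{-1}\epsilon(\pi)$ for $\mu\in\X_1$. The claim follows from \eqref{eq:basic} and \eqref{eq:G}.

Let $n=2$. There are $E$ and $\xi$ as in Lemma~\ref{lm:deligne}, and a constant $c_0$ of modulus one, such that
\[
\gamma_2(\mu\pi)=c_0q^{-1}\sum_{z\in E^\times}\xi(z)\mu^{-1}(\Nr z)\psi_0(\tr z)\qquad(\mu\in\X_1).
\]
For supercuspidal $\pi$ this is \cite[25.2, 25.4]{BH06}. Otherwise it follows from \eqref{eq:tate}. By \eqref{eq:basic}, \eqref{eq:G} and Lemma~\ref{lm:deligne} we get $\abs{V_1(\varpi^{-2}v)}\le2$. For $M\neq2$, a character $\mu$ contributes to \eqref{eq:basic} only if $\mu\pi$ has an unramified constituent. There are at most two such $\mu$, and each term has modulus at most $1$.
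\end{proof}

Let $l\geq2$ and put $\varphi(\mu)=\epsilon(\mu)/\epsilon(\mu\pi)$. By a \emph{triple} $(\mu,b,\beta)$ we mean a character $\mu\in\X_l'$ such that $\mu\pi$ is wild, together with parameters $b$ of $\mu$ and $\beta$ of $\mu\pi$. Given a triple, let $R>q$ be the smallest of $R(\mu)=q^l$ and the $R(\sigma)$ for the constituents $\sigma$ of $\mu\pi$. Define $k\geq1$ by $q^k<R\le q^{k+1}$, and put
\[
M=a(\mu\pi),\qquad A=\tr\beta^{-1}-b^{-1},\qquad\nu=\min\bigl(\val A,\fl{2M/3}\bigr).
\]
Then $\abs{\det\beta}=q^M\geq R^2$ and $\abs A\le R^{-1}$. We call the triple \emph{degenerate} if $\abs A<R^{-1}$. There are three types of triples.
\begin{enumerate}
\item[(i)] $l<n/2$. Then $R=q^l$ is smaller than each $R(\sigma)$.
\item[(ii)] $l=n/2$, and $\mu\pi$ has two constituents with different conductors.
\item[(iii)] $l=n/2$, and each constituent has $R(\sigma)=R=q^{M/2}$.
\end{enumerate}
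In types (i) and (ii) one term of $A$ dominates the others. So degenerate triples are of type (iii).

\begin{lemma}\label{lm:coset}
Let $(\mu,b,\beta)$ be a triple and let $v\in\OO^\times$. Put
\[
S=\zeta\sum_{\eta\in\X_k}\varphi(\mu\eta)\eta(v)^{-1},\qquad t=\varpi^{M-l}\frac{\det\beta}{bv}\in\OO^\times.
\]
\begin{enumerate}
\item We have $S=0$ unless $t\in1+\p$.
\item If the triple is not degenerate, then $\abs S\le q^{l/2}$.
\item If it is degenerate, then $\abs S\le2q^{\nu'/2}$, where $\nu'$ belongs to some degenerate triple with the same $M$. If also $3\mid M$, then $\abs S\le\max(1,2q^{-1/2})q^{M/3}$.
\item If it is degenerate, then $h_l\geq q^{(\nu-l)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: from the sum to an integral.} Put $r=\ce{k/2}$ and
\[
f(c)=\frac{\det(1+c\beta^{-1})}{1+c/b}=1+\frac{c(A+c/\det\beta)}{1+c/b}=1+Ac+A_2c^2+\cdots.
\]
The coefficient of $c^i$ has absolute value at most $R^{-i}$, and $A_2=1/\det\beta-A/b$. We apply Lemma~\ref{lm:twist} to $\mu$ and to the constituents of $\mu\pi$. It gives a function $\Theta\colon\p^{-k}\to S^1$ with
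\begin{equation}\label{eq:phi}
\varphi(\mu\eta)\eta(v)^{-1}=\varphi(\mu)\Theta(c)\eta(tf(c))
\end{equation}
whenever $c$ represents $\eta$ at level $k$. For $\abs{yz}^2<qR^3$ we have $\Delta\Theta(x;y,z)=\psi(yzB_0)$, where
\[
B_0=\frac b{(b+x+y)(b+x+z)}-\tr\frac\beta{(\beta+x+y)(\beta+x+z)}.
\]
Put $g(c)=tf(c)-1$ and $\Psi(c)=\Theta(c)\psi(cg(c))$. The characters represented by a given $c$ form a coset of $\X_r$. The sum of $\zeta\eta(tf(c))$ over this coset is $q^r\psi(cg(c))$ if $g(c)\in\p^r$, and zero otherwise. Each $\eta$ is represented by a set of volume $q^r$. Hence
\[
S=\varphi(\mu)\int_{c\in\p^{-k},\ g(c)\in\p^r}\Psi(c)\,dc.
\]
As $f(c)\in1+\p$, this proves (1). For (2) and (3) we may assume $t\in1+\p$.

Let $z\in\p^{-r}$ and put $e=f(c+z)/f(c)-1$. Then $\abs e\le\abs z/R<q^{r-k}$, so $e\in\p^r$. Since $c$ and $c+z$ represent the same characters, \eqref{eq:phi} gives $\Theta(c+z)=\Theta(c)\psi(-ce)$. From $g(c+z)=g(c)+e+eg(c)$ we obtain
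\[
\Psi(c+z)=\Psi(c)\psi\bigl(g(c)(z+ce)\bigr),\qquad ce\in z\p.
\]
Suppose that $g(c)\notin\p^r$. Choose $z\in\p^{-r}$ with $\abs{zg(c)}=q$ and $\psi(zg(c))\neq1$. Translation by $z$ multiplies $\Psi$ by this constant on all of $c+\p^{-r}$. So $\Psi$ is not constant on this disc, and its integral over the disc is zero. In particular
\[
\abs S=\Bigl|\int_{\p^{-k}}\Psi(c)\,dc\Bigr|.
\]

\textbf{Step 2: the upper bounds.} For $\abs{yz}^2<qR^3$ we have $\Delta\Psi(x;y,z)=\psi(yzB)$ with $B=B_0+tB_1$. Here $yzB_1$ is the additive second difference of $cf(c)$. Both $B_0$ and $B_1$ are power series in $x,y,z$ whose coefficients of degree $i$ are bounded by $R^{-1-i}$. Since $\tr\beta^{-2}-b^{-2}=A^2-2A_2$, we find
\[
B=(2t-1)A+\bigl(A^2+(3t-2)A_2\bigr)(2x+y+z)+(\text{terms of degree}\geq2).
\]

If $\abs A=R^{-1}$, then $\abs{B-A}<\abs A$. Moreover $\abs{yzA}=q$ implies $\abs{yz}^2<qR^3$, because $R>q$. Lemma~\ref{lm:morse} gives $\abs S\le R^{1/2}\le q^{l/2}$, which is (2).

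Let $\abs A<R^{-1}$. We apply Lemma~\ref{lm:fold} with $C=1/\det\beta$, so that $\abs C=R^{-2}$ and $w=-M$. The Lipschitz condition follows from the expansion of $B$. The inequality $\abs{yz}^3\le q^2R^4$ implies $\abs{yz}^2<qR^3$, again because $R>q$. This proves the second claim of (3).

For the first claim we may assume $S\ne0$, and we must compute $H(x_0)$ at a stationary point. We have $\abs H\le q^{-k-1}\le q^{-2r}$ and $M\geq2k+1\geq3r$. So all cells have radius at least $q^r$, and Step~1 shows that $g(x_0)\in\p^r$. Put
\[
L(x)=\frac{f'(x)}{f(x)}=\tr(\beta+x)^{-1}-(b+x)^{-1}.
\]
Then
\[
H=-(xL)'+t(xf)''=L\cdot\bigl(1+2g+(1+g)xL\bigr)+gxL'.
\]
The bracket is a unit. At $x_0$ the last term has absolute value at most $q^{k-r}R^{-2}<R^{-3/2}<q^{-\fl{2M/3}}$. Therefore
\[
\max\bigl(\abs{H(x_0)},q^{-\fl{2M/3}}\bigr)=\max\bigl(\abs{L(x_0)},q^{-\fl{2M/3}}\bigr).
\]
Let $x_0$ represent $\eta$ at level $k$. By Lemma~\ref{lm:shift}, $(\mu\eta,b+x_0,\beta+x_0)$ is a triple. Its invariant $A$ is $L(x_0)$, and $\abs{L(x_0)}<R^{-1}$. This proves (3).

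\textbf{Step 3: the lower bound.} Put $i=\ce{\nu/2}$ and $j=\fl{\nu/2}$. From $\val A\geq2$ and $3\le M\le2k+2$ we get $1\le j\le i\le k$. Also $\nu+i\le M$, so that $\max(\abs A,R^{-2}q^i)\le q^{-\nu}$. Hence on $\p^{-i}$ we have $\abs{B_0}\le q^{-\nu}$, and $f$ has Lipschitz constant at most $q^{-\nu}$.

Represent $\eta\in\X_i$ and $\eta'\in\X_j$ by $c\in\p^{-i}$ and $c'\in\p^{-j}$. Then $\abs{cc'}^2\le R^{8/3}$, and \eqref{eq:phi} gives
\[
\frac{\varphi(\mu\eta\eta')\varphi(\mu)}{\varphi(\mu\eta)\varphi(\mu\eta')}=\psi\bigl(cc'B_0(0,c,c')\bigr)\,\eta\Bigl(\frac{f(c+c')}{f(c)}\Bigr)\eta'\Bigl(\frac{f(c+c')}{f(c')}\Bigr)=1.
\]
By \eqref{eq:basic}, $v\mapsto V_l(\varpi^{-M}v)$ is the Fourier transform of a finitely supported function on $\X$ which equals $\zeta q^{-l/2}\varphi^{-1}$ on $\mu\X_k$. Lemma~\ref{lm:lower} gives
\[
h_l\geq\zeta q^{-l/2}(\sharp\X_i\cdot\sharp\X_j)^{1/2}=q^{(\nu-l)/2}.\qedhere
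\]
\end{proof}

Next we count the cosets which contribute to a given value of $V_l$.

\begin{lemma}\label{lm:count}
Let $l\geq2$, $M\in\Z$ and $v\in\OO^\times$. If $l<n/2$, then $\abs{V_l(\varpi^{-M}v)}\le1$. If $l=n/2$, then $\abs{V_l(\varpi^{-M}v)}$ is either at most $2$, or equal to $q^{-l/2}\abs S$, where $S$ is the sum attached to one degenerate triple with $a(\mu\pi)=M$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of $\mu\in\X_l'$ with $\gamma_M(\mu\pi)\neq0$. If $\pi$ has two constituents, put $j_i=\max(1,a(\mu\chi_i))$ for $i=1,2$, and $j_0=\max(1,a(\chi_1/\chi_2))$. Then
\begin{equation}\label{eq:ultra}
j_1=j_2\geq j_0\qquad\text{or}\qquad\min(j_1,j_2)<\max(j_1,j_2)=j_0.
\end{equation}
For $\mu\in Y$ we have $M\le j_1+j_2$, with equality if $\mu\pi$ is wild.

\textbf{Case I: $\mu\pi$ is not wild for some $\mu\in Y$.} This forces $l=n/2$. If $\pi$ is supercuspidal, then $M=2$ and $Y$ lies in one coset of $\X_1$. Otherwise \eqref{eq:ultra} gives $M\le j_0+1$, whereas a wild twist has $j_1+j_2\geq j_0+2$. So $\min(j_1,j_2)=1$ on all of $Y$, and $Y$ lies in two cosets of $\X_1$. The trivial estimate in \eqref{eq:basic} gives the bound $2q^{1-l/2}\le2$.

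\textbf{Case II: $\mu\pi$ is wild for all $\mu\in Y$.} Now
\[
\overline{V_l(\varpi^{-M}v)}=\zeta q^{-l/2}\sum_{\mu\in Y}\varphi(\mu)\mu(v)^{-1}.
\]
Split $Y$ into families according to the ordered conductors of the constituents of $\mu\pi$. If $Y\neq\emptyset$, then by \eqref{eq:ultra} there is one family of type (i), or there are at most two of type (ii), or there is one of type (iii).

Fix a triple $(\mu,b,\beta)$ in a family. The family is a union of cosets of $\X_k$, and its members $\mu\eta$ satisfy $q^{a(\eta)}\le R$. If $R<q^{k+1}$, it is a single coset.

Let $R=q^{k+1}$. In each coset choose a member $\mu\eta$, and let $c$ represent $\eta$ at level $k+1$. Different cosets give different classes $c$ modulo $\p^{-k}$. By Lemma~\ref{lm:shift}, $(\mu\eta,b+c,\beta+c)$ is a triple. In particular $\det(1+c\beta^{-1})$ and $1+c/b$ are units. By Lemma~\ref{lm:coset}(1) the coset contributes only if
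\[
P(c):=t\det(1+c\beta^{-1})-1-c/b\in\p.
\]
The polynomial $P(\varpi^{-k-1}X)$ has coefficients in $\OO$. Its reduction has degree at most one in types (i) and (ii), and degree two in type (iii). The identity
\[
P'(c)=t\det(1+c\beta^{-1})\bigl(\tr(\beta+c)^{-1}-(b+c)^{-1}\bigr)+\frac{P(c)}{b+c}
\]
shows that a contributing coset gives a simple root exactly when its triple is not degenerate.

So a family of type (i) or (ii) has at most one contributing coset. A family of type (iii) has at most two non-degenerate ones, or a single degenerate one. We conclude by Lemma~\ref{lm:coset}(2).
\end{proof}

It remains to find the largest value of $\nu$.

\begin{lemma}\label{lm:kappa}
Let $n=2l\geq4$. For any choice of $N$ and $T$, the number $\kappa(\pi)$ is the maximum of $0$ and the numbers $\nu-l$ attached to degenerate triples.
\end{lemma}

\begin{proof}
For $u\in\OO^\times$ put $\alpha(u)=\val(u^2+Tu+N)$ and $\delta(u)=\val(u^2-N)$. For an integer $j\geq1$ consider the condition
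\begin{equation}\label{eq:cond}
\delta(u)\geq\alpha(u)+j\qquad\text{and}\qquad2\alpha(u)+3j\le l.
\end{equation}
It implies $\alpha(u)+j\le\fl{l/2}$. As $N$ and $T$ are determined modulo $\p^{\fl{l/2}}$, the condition does not depend on their choice.

We first show that \eqref{eq:cond} has a solution $u$ if and only if some degenerate triple has $\nu-l\geq j$. Let $\mu\in\X_l'$, and let $b$ and $\beta$ be parameters of $\mu$ and $\mu\pi$. Every unit arises as $u=\varpi^lb$ in this way. By Lemma~\ref{lm:shift}, $\beta-b$ is a parameter of $\pi$. We use it to choose $N$ and $T$ as in Lemma~\ref{lm:NT}. Then
\[
u^2+Tu+N=\varpi^n\det\beta,\qquad u^2-N=\varpi^n(b\tr\beta-\det\beta).
\]
If $\mu\pi$ is not wild, then $\det\beta=0$ and \eqref{eq:cond} fails. If it is wild, then $\alpha(u)=2l-M$ and $\delta(u)-\alpha(u)=\val A-l$. So \eqref{eq:cond} says precisely that $\nu-l\geq j$. In this case $\abs A<q^{-l}\le R^{-1}$, and the triple is degenerate.

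We now show that \eqref{eq:cond} has a solution if and only if $j\le\kappa(\pi)$. We use the identities
\begin{gather*}
u^2+Tu+N=u(T+2u)-(u^2-N),\\
T^2-4N=(T+2u)^2-4(u^2+Tu+N)=(T+2u)(T-2u)+4(u^2-N).
\end{gather*}
Suppose that \eqref{eq:cond} holds. Then $\val(T+2u)=\alpha(u)$, so $\val(T^2-4N)=2\alpha(u)$ if $\alpha(u)<\val(4)$. In any case $\tau\le\alpha(u)$, and $j\le\kappa(\pi)$ follows.

Conversely suppose that $\tau<\delta$, and choose $u$ with $\delta(u)=\delta$. Then $(T+2u)(T-2u)$ has valuation at least $2\tau$, with equality if $\tau<\val(4)$. The two factors differ by $4u$. So the smaller of their valuations is at most $\val(4)$, and if it is less than $\val(4)$, the two valuations agree. It follows that the smaller one equals $\tau$. After replacing $u$ by $-u$ if necessary, we get $\alpha(u)=\val(T+2u)=\tau$. Thus $\tau$ is an integer, and \eqref{eq:cond} holds for $1\le j\le\kappa(\pi)$.
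\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lm:unbalanced} we may assume $m\le n/2$. Lemmata~\ref{lm:l1} and~\ref{lm:count} give $h_l\le1$ for $l<n/2$. For odd $n$, Lemma~\ref{lm:reduce} now yields $h(\pi)=1$. For $n=2$ we have $\kappa(\pi)=0$, and Lemma~\ref{lm:l1} applies. For even $n\geq4$ the upper bound follows from Lemmata~\ref{lm:count}, \ref{lm:coset}(3) and~\ref{lm:kappa}. The lower bound follows from $h(\pi)\geq1$ and Lemmata~\ref{lm:coset}(4) and~\ref{lm:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
Odd $n$ was treated above. If $n$ is even and $6\nmid n$, then $\kappa(\pi)\le(n-2)/6$, and Theorem~\ref{th:main} gives $h(\pi)\le2q^{-1/6}q^{n/12}$.

Let $6\mid n$ and $l=n/2$. A degenerate triple with $M<n$ has $\nu-l\le n/6-1$. For $M=n$ we use the second bound of Lemma~\ref{lm:coset}(3). Since $2\le2q^{-1/2}q^{n/12}$, Lemma~\ref{lm:count} gives
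\[
h(\pi)\le\max(1,2q^{-1/2})q^{n/12}.
\]
If $q\geq4$ and $\kappa(\pi)=n/6$, this agrees with the lower bound of Theorem~\ref{th:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:cases}]
(1) For odd $q$ we have $\tau=0$. Moreover $\delta=\infty$ if $\eta(N)=1$, and $\delta=0$ otherwise. If $n_0\geq2$, then \eqref{eq:N} applies to $\eta$. If $n_0\le1$, the two alternatives agree.

(2) We can take $T=0$, so $\tau=1$. In the three cases $\delta$ equals $\infty$, $2$ and $1$.

(3) If $m\le n/4$, we can take $T=0$. Then $\tau=\infty$ and $\kappa(\pi)=0$. For the second claim take $T=1$ and $N=1+\varpi^j$, so that $\tau=0$ and $\delta=j$. The polynomial $X^2-TX+N$ is separable modulo $\p$. If it has roots $u_1,u_2\in\OO^\times$, let $\pi=\chi_1\boxplus\chi_2$ with unitary characters $\chi_i$ of parameter $\varpi^{-n/2}u_i$. Otherwise it is irreducible modulo $\p$. Then $\varpi^{-n/2}$ times its companion matrix defines an unramified simple stratum, and so it is a parameter of a unitary supercuspidal representation of log-conductor $n$ \cite[\S15]{BH06}. In both cases $m=n/2$, and we conclude by Lemma~\ref{lm:NT}.
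\end{proof}

\begin{rem}\label{rem:two}
We show that the constant $2$ in Theorem~\ref{th:main} is optimal. Let $F=\Q_p$ with $p$ odd. Choose $X^2-TX+N$ irreducible modulo $p$ with $N$ a non-square. As in the last proof, let $\pi$ be a supercuspidal with these invariants and with $n=2l$, where $l$ is even. Then $\kappa(\pi)=0$, and $a(\mu\pi)=n$ for all $\mu\in\X_l$.

Let $\mu\in\X_l'$ have parameter $\varpi^{-l}u$. Lemmata~\ref{lm:shift} and~\ref{lm:twist} give $\varphi(\mu\eta)=\varphi(\mu)\eta(u+T+N/u)$ for $\eta\in\X_{l/2}$. Take $v=(1+T+N)(1+x)$ with $x\in\p^{l/2}$. Exactly two cosets of $\X_{l/2}$ contribute to $V_l(\varpi^{-n}v)$, namely those with $u=1$ and $u=N$. Each contributes a number of modulus one. Their quotient is a constant times $\psi(\varpi^{-l}(1-N)x)$, and the latter runs through all $p^{l/2}$-th roots of unity. Hence $h(\pi)\to2$ as $l\to\infty$.
\end{rem}

\end{document}
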